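# Two tracks and two stars: short proofs of the Aubrun–Barbieri–Sablik theorems on effective subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun, Barbieri and Sablik proved that a finitely generated group $G$ carries a non-sofic $G$-effectively closed subshift if it is infinite and amenable, or has at least two ends, or is recursively presented with undecidable word problem. We give a short proof using one subshift, defined by the same formula on every group. We also give short proofs of their characterization of effectiveness by $G$-machines and of their simulation theorem. The latter is proved without its hypothesis that the subshift contains a constant configuration.

## 1. Definitions and results

Let $G$ be a group with a finite generating set $S=S^{-1}\ni 1$. Its Cayley graph has edges $\{g,gs\}$, and $B_r$ is the ball of radius $r$ about $1$. The word problem $\mathrm{WP}(G)$ is the set of $w\in S^*$ with $w=_G1$. The group is recursively presented exactly when $\mathrm{WP}(G)$ is recursively enumerable (r.e.).

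For a finite alphabet $A$, the group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A *pattern* is a map from a finite subset of $G$ to $A$. A *coding* is a finite set $c\subset S^*\times A$. It *occurs* in $x$ at $g$ if $x(gw)=a$ for all $(w,a)\in c$. It is *consistent* if words that are equal in $G$ carry equal letters, and it then defines a pattern $p(c)$. For a set $\mathcal C$ of codings, $p(\mathcal C)$ is the set of patterns defined by its consistent members.

The configurations in which no member of $\mathcal C$ occurs form a *subshift*. A subshift is

- *of finite type* (an SFT) if $\mathcal C$ can be chosen finite;
- *effectively closed* if $\mathcal C$ can be chosen r.e.;
- *$G$-effectively closed* if $\mathcal C$ can be chosen r.e. with oracle $\mathrm{WP}(G)$;
- *sofic* if it is the image of an SFT under a continuous equivariant map.

Our main goal is the separation theorem of [1, Theorems 2.14, 2.16 and 2.17].

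**Theorem 1.** *Suppose that $G$*

*(a) is infinite and amenable, or*

*(b) has at least two ends, or*

*(c) is recursively presented with undecidable word problem.*

*Then some $G$-effectively closed subshift is not sofic. In cases (a) and (b), some effectively closed subshift is not sofic.*

A *$G$-machine* is a one-head Turing machine whose tape cells are the elements of $G$ and whose moves are $g\mapsto gs$ for $s\in S$. It starts at $1$, with an input pattern over $A$ on the tape and a blank symbol $\sqcup\notin A$ elsewhere. It *recognizes* the set of patterns on which it reaches an accepting state. The next statement contains [1, Theorems 3.3 and 3.4, Corollary 3.5].

**Theorem 2.**

*(a) Every set recognized by a $G$-machine equals $p(\mathcal C)$ for some $\mathcal C$ that is r.e. with oracle $\mathrm{WP}(G)$.*

*(b) If $\mathcal C$ is r.e. with oracle $\mathrm{WP}(G)$, then some $G$-machine recognizes the set of all patterns extending a member of $p(\mathcal C)$.*

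*Hence a subshift is $G$-effectively closed if and only if some $G$-machine recognizes a set of forbidden patterns defining it.*

The simulation theorem [1, Theorem 3.8] is the following statement, proved there only when $X$ contains a constant configuration.

**Theorem 3.** *There is a $(G\times\mathbb Z)$-effectively closed subshift $U$ with the following property. For every $G$-effectively closed $X\subseteq A^G$, one can forbid finitely many patterns in $U\times A^{G\times\mathbb Z}$ so that the resulting subshift $U_X$ satisfies*
$$\{\,z|_{G\times\{0\}}:(u,z)\in U_X\,\}=X.$$

### Previous proofs and what is new

**Theorem 1.** The proof in [1] uses three different subshifts.

- For (a), an oracle algorithm constructs two sequences of disjoint growing balls, whose contents are forced to agree.
- For (b), another oracle algorithm constructs two sequences in different ends.
- For (c), the proof uses maximal sets of codings and the closure of effectiveness under factors.

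Barbieri, Blot, Sablik and Salo [3] treat (a) and (b) together, without an oracle. They build a generalized mirror shift from matchings induced by a lexicographic order. Their theorem also covers other groups, such as surface groups, which we do not treat.

For a related problem on amenable groups, Barbieri, Sablik and Salo [4] use the reflection $h\mapsto h^{-1}$ about a star. This requires that each finite $F$ admit a $g$ with $gFg\cap F=\varnothing$. They need a second construction for the remaining groups, and a proof that the two cases are exhaustive.

The new idea here is to put the two copies of the data on separate tracks and to give each track its own star. The stars then specify which translation relates the copies. Nothing has to be constructed, ordered or matched by an algorithm, and no algebraic condition arises. The concluding pigeonhole step is the classical one for the mirror shift, an example attributed to Jeandel in [4]. Case (c) uses the idea of [1], reduced to one application of compactness.

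**Theorem 2.** The proof in [1] uses a six-layer machine with several heads. It searches for an infinite simple path by backtracking, and restarts its computation when the path retracts too far. It also needs a reduction from several heads to one. Earlier, for word inputs, da Cunha [6] laid out a linear tape along a lexicographically well-ordered subtree of the tree of simple paths.

We also use parent pointers, and the same walking test for the word problem. But we lay out no linear tape. Memory consists of Minsky's counters [7], stored as marks whose positions are irrelevant. One traversal routine for one head then suffices.

**Theorem 3.** The proof in [1] runs $G$-machines in zones cut out by Delone sets, under a clock. We use only a list of all oracle machines and a periodic encoding. Universal subshifts over $\mathbb Z^d$ were studied earlier by Ballier [2].

No result of [1] is used below. Besides basic computability and compactness, we use Følner's criterion and the Curtis–Hedlund–Lyndon theorem, both in [5]. The latter says that a continuous equivariant map between subshifts is given by a local rule with a finite window.

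## 2. Proof of Theorem 1

We use the standard normal form of a sofic subshift $Z$: it is the letter-by-letter image of a *cover*
$$\Omega=\{\xi\in\Lambda^G:(\xi(g),\xi(gs))\in R_s\text{ for all }g\in G,\ s\in S\},$$
where $\Lambda$ is finite and $R_s\subseteq\Lambda^2$.

To see this, take an SFT mapping onto $Z$, and a ball $B_r$ containing the window of the map and the supports of the forbidden patterns. Let $\Lambda$ be the set of $B_r$-patterns of the SFT. Put $(p,q)\in R_s$ if $p(sh)=q(h)$ whenever $h,sh\in B_r$. For $\xi\in\Omega$, induction on the length of $h\in B_r$ gives $\xi(g)(h)=\xi(gh)(1)$. So the points of $\Omega$ are exactly the points of the SFT, recorded through their $B_r$-patterns.

### The subshift

The *twin shift* $Y$ consists of the pairs $(x,y)$ of configurations in $\{0,1,\star\}^G$ such that
$$x(a)=y(b)=\star\quad\Longrightarrow\quad x(ah)=y(bh)\ \text{ for all }h\in G.\tag{1}$$
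Let $Y'\subseteq Y$ consist of the pairs in which $x$ has at most one star.

The shift $Y$ is effectively closed. Indeed, it is defined by forbidding the codings
$$\{(\varepsilon,\alpha),(u,\beta),(v,\gamma),(uv,\delta)\},\qquad u,v\in S^*,\quad \alpha_1=\beta_2=\star,\quad\gamma_1\ne\delta_2,$$
where subscripts denote tracks. To obtain $Y'$, also forbid $\{(\varepsilon,\alpha),(w,\beta)\}$ whenever $\alpha_1=\beta_1=\star$ and $w\notin\mathrm{WP}(G)$. So $Y'$ is $G$-effectively closed.

Directly from the definition,
$$\text{if $x$ has exactly one star, then }(x,gx)\in Y'\text{ for every }g\in G.\tag{2}$$

We show that $Y'$ is not sofic in all three cases, and that $Y$ is not sofic in cases (a) and (b).

### Cases (a) and (b)

Suppose that $Y$ or $Y'$ has a cover $\Omega\subseteq\Lambda^G$, and put $k=|\Lambda|$. For $V\subseteq G$, let $\partial V$ be the set of points of $V$ with a neighbour outside $V$. We first find a set $V$, a finite set $F$ and an element $g$ such that
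$$F\subseteq V,\qquad gF\cap V=\varnothing,\qquad |F|>k\,|\partial V|.\tag{3}$$

In case (a), Følner's criterion gives a finite $F$ with $|F|>k|\partial F|$. Take $V=F$ and any $g\notin FF^{-1}$.

In case (b), removing some finite set $K$ from the Cayley graph leaves at least two infinite components. Let $D$ be one of them and put $V=G\setminus D$. Then $V$ is infinite and $\partial V\subseteq K$. Choose a finite $F\subseteq V$ with $|F|>k|K|$, a ball $B_r\supseteq F$, and a point $g\in D$ at distance greater than $r$ from $K$. The ball $gB_r$ is connected and misses $K$, so $gF\subseteq gB_r\subseteq D$.

Now fix $a\in F$. There are $2^{|F|-1}$ configurations $x$ that have their only star at $a$ and equal $0$ outside $F$. For each of them, (2) lets us choose a preimage $\xi_x\in\Omega$ of $(x,gx)$. The Cayley graph is connected, so $\partial V\neq\varnothing$, and (3) gives
$$2^{|F|-1}\ge 2^{k|\partial V|}>k^{|\partial V|}.$$
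Hence $\xi_x$ and $\xi_{x'}$ agree on $\partial V$ for some $x\ne x'$.

Let $\xi$ equal $\xi_x$ on $V$ and $\xi_{x'}$ outside $V$. Every edge lies in $V$, where $\xi=\xi_x$, or in $(G\setminus V)\cup\partial V$, where $\xi=\xi_{x'}$. Thus $\xi\in\Omega$.

In the image of $\xi$, the first track equals $x$ on $F$ and the second equals $gx'$ on $gF$. These tracks have stars at $a$ and $ga$ respectively. Applying (1) with $b=ga$ and $h=a^{-1}f$ gives
$$x(f)=(gx')(gf)=x'(f)\qquad\text{for all }f\in F.$$
So $x=x'$, a contradiction.

### Case (c)

Suppose that $\mathrm{WP}(G)$ is r.e. and that $Y'$ has a cover $\Omega$. Given $w\in S^*$, consider the following constraints on a map $\lambda:S^*\to\Lambda$:

- $\lambda(u)=\lambda(v)$ whenever $u=_Gv$;
- $(\lambda(u),\lambda(us))\in R_s$ for all $u\in S^*$ and $s\in S$;
- the images of $\lambda(\varepsilon)$ and $\lambda(w)$ have a star on the first track.

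This list is r.e., uniformly in $w$, and each constraint involves at most two values of $\lambda$. Its solutions correspond to the points of $\Omega$ whose image has first-track stars at $1$ and at $w$. So it has a solution if and only if $w=_G1$.

By compactness, $w\ne_G1$ if and only if some finite part of the list has no solution. Each finite part can be checked by exhaustive search. Hence the complement of $\mathrm{WP}(G)$ is also r.e., and the word problem is decidable, a contradiction. ∎

## 3. Proof of Theorem 2

For (a), an oracle machine checks that a given coding $c$ is consistent and simulates the $G$-machine on $p(c)$. It names cells by words and uses the oracle to compare names. Let $\mathcal C$ be the set of codings for which the simulation accepts.

The last assertion of the theorem follows from (a) and (b), since forbidding the extensions of forbidden patterns does not change a subshift.

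It remains to prove (b). If $G$ is finite, a machine can read its whole tape into its finite control and so recognize any set of patterns. Assume that $G$ is infinite.

### Step 1: a counter program

Consider finite programs with finitely many counters, initially $0$, and a *probe* in $G$, initially at $1$. The instructions are:

- increment a counter;
- branch on whether a counter is zero, decrementing it if it is not;
- move the probe by a generator;
- branch on the input symbol under the probe and on whether the probe is at $1$;
- accept.

Counters simulate an ordinary Turing machine step by step [7]. The two halves of its tape are stored as integers in a suitable base $b$. Moving its head amounts to multiplication by $b$ and division by $b$ with remainder, which are loops through a third counter.

The probe answers an oracle query $w$: move along $w$, test for $1$, and return along $w^{-1}$. In the same way it reads the input symbol at $w$.

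A program can therefore enumerate $\mathcal C$ and accept as soon as it finds a coding that occurs in the input at $1$. Inconsistent codings never occur. So this program accepts exactly the extensions of members of $p(\mathcal C)$.

### Step 2: sweeping balls with one head

The $G$-machine keeps its input unchanged and writes permanent *labels* on a separate track. It first gives the cell $1$ a special label, *root*. A *sweep* is a run of $\mathrm{Visit}(1)$, where $\mathrm{Visit}$ is the following depth-first routine.

> $\mathrm{Visit}(g)$: for each $s\in S$, in a fixed order:
>
> 1. Move to $gs$.
> 2. If this cell is unlabelled, label it $s$. Otherwise, if its label is $s$, run $\mathrm{Visit}(gs)$.
> 3. Move back by $s^{-1}$.

The recursion needs no stack. When $\mathrm{Visit}(h)$ ends and $h\ne1$, the label of $h$ tells the machine how to move back and where to resume the loop. So a finite control suffices.

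**Claim.** *Sweep number $n=0,1,2,\dots$ terminates, calls $\mathrm{Visit}$ exactly at the cells of $B_n$, and leaves exactly $B_{n+1}$ labelled.*

*Proof.* By induction, the labelled set at the start is $B_n$. Define the parent of a cell $h$ with label $s$ to be $hs^{-1}$. A parent is labelled before its child, so the labelled cells form a tree rooted at $1$.

Only iteration $s$ at the parent can call $\mathrm{Visit}(h)$. By induction on depth, this happens at most once per sweep. A cell labelled during the current sweep receives its label in that very iteration, so it is not called.

Thus only cells of $B_n$ are called, and the sweep terminates. By induction on depth, all cells of $B_n$ are called. The labelled set becomes $B_nS=B_{n+1}$. ∎

### Step 3: one instruction per sweep

Use one track of marks for each counter and one for the probe. The value of a counter is the number of marks on its track. Before sweep $n$, we maintain that the probe lies in $B_n$ and that all counter marks lie in $B_{n-1}$, where $B_{-1}=\varnothing$.

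During sweep $n$, the machine executes one instruction, at the first called cell that is suitable. A flag in its finite control records whether it has done so.

- To increment a counter, it marks a cell that is unmarked on that track. One exists because $G$ is infinite, so that $B_n\ne B_{n-1}$.
- To test and decrement a counter, it erases one mark. If the sweep finds none, the counter is zero.
- For a probe instruction, it acts at the cell carrying the probe. It reads the input symbol and checks for the root label, or it carries the probe to a neighbour and steps back.

Afterwards the counter marks lie in $B_n$ and the probe lies in $B_{n+1}$, as required. So the $G$-machine executes the program of Step 1. ∎

## 4. Proof of Theorem 3

Take letters to be positive integers, and write $[n]=\{1,\dots,n\}$. Fix a computable list $M_1,M_2,\dots$ in which every oracle machine appears infinitely often. Let $\mathcal C_n$ be the set of nonempty codings over $[n]$ accepted by $M_n$ with oracle $\mathrm{WP}(G)$. Let $X_n\subseteq[n]^G$ be the subshift it defines.

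Every $G$-effectively closed $X\subseteq[k]^G$ equals $X_n$ for some $n\ge k$. Indeed, take a machine that accepts a defining set of codings for $X$, together with all $\{(\varepsilon,a)\}$ for $a>k$. An empty coding, if present, can be replaced by all one-letter codings.

For $a\in[n]$, let $W_{n,a}$ be the word $\#\,1^a0^{n-a}$, of length $n+1$. Define $U\subseteq\{0,1,\#\}^{G\times\mathbb Z}$ by forbidding, for every $n$ and every $c\in\mathcal C_n$, the coding that says:

> for each $(w,a)\in c$, the column $\{w\}\times\mathbb Z$ reads $W_{n,a}\#$ at heights $0,\dots,n+1$.

These codings are r.e. with oracle $\mathrm{WP}(G)$, so $U$ is $(G\times\mathbb Z)$-effectively closed.

Let $X=X_n\subseteq A^G$, where $A=[k]$ and $k\le n$. Define $U_X$ by imposing three local rules on $(u,z)\in U\times A^{G\times\mathbb Z}$:

1. $z(g,t)=z(g,t+1)$.
2. The word $u(g,t)\cdots u(g,t+n)$ is a cyclic rotation of $W_{n,z(g,t)}$.
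3. For $s\in S$, we have $u(g,t)=\#$ if and only if $u(gs,t)=\#$.

Rule 1 says that $z(g,t)=x(g)$ for some $x\in A^G$. By rule 2, consecutive windows in a column have the same letter counts, so the column has period $n+1$. Thus rule 2 says that column $g$ of $u$ repeats $W_{n,x(g)}$ periodically. Rule 3 says that all columns have the same phase. Every $x\in A^G$ arises from a pair $(u,z)$ obeying these three rules.

In such a $u$, the word $W_{m,a}\#$ appears in column $g$ exactly when $m=n$ and $a=x(g)$. It then starts at every height carrying $\#$. Hence $u\in U$ if and only if no coding of $\mathcal C_n$ occurs in $x$, that is, if and only if $x\in X$. ∎

Our $U$ differs from the one in [1]. A remark there observes that theirs can be replaced by a sofic subshift when $G=\mathbb Z^d$. That remark is not part of the theorem, and we make no such claim for ours.

## 5. The domino application

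For completeness we deduce the one remaining theorem of [1], its Theorem 3.7. The reduction follows the original one, and the saving lies in Section 3.

The *domino problem* asks whether a given finite set of codings defines the empty subshift. The *origin constrained* version asks whether the subshift has no point with a given letter at the identity.

**Corollary 4.** *Let $G$ be infinite, and suppose that the subshift $X_{\le1}\subseteq\{0,1\}^G$ of configurations with at most one $1$ is sofic. Then the halting problem with oracle $\mathrm{WP}(G)$ reduces to the origin constrained domino problem of $\Gamma=G\times\mathbb Z$. It also reduces to the domino problem of $\Gamma*H$, for every nontrivial finite group $H$.*

*Proof.* From an oracle machine, Section 3 effectively produces a $G$-machine $T$ that accepts the blank tape if and only if the oracle machine halts. Fix a cover $\Omega$ of $X_{\le1}$, and a point $\xi\in\Omega$ whose image has a $1$ at the identity. Define an SFT on $\Gamma$ with three tracks.

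- On the first track, every layer $G\times\{t\}$ belongs to $\Omega$.
- The second is constant on each layer, with value *idle*, *start* or *run*. The layer above a start or run layer is a run layer.
- The third holds a tape symbol and possibly a state of $T$. On a start layer the tape is blank, with heads in the initial state exactly where the first track maps to $1$. A run layer is obtained from the layer below by the local rule for one step of $T$, defined arbitrarily where several heads meet. Accepting states are forbidden.

Let $\alpha$ be the letter consisting of $\xi(1)$, *start*, a blank and the initial state. A point containing $\alpha$ contains the entire run of $T$ on the blank tape, so $T$ does not accept. Conversely, if $T$ does not accept, put $\xi$ on every layer, the run on the layers $t\ge0$, and idle blank layers below. This gives a point $\omega$ with $\alpha$ at the identity, and proves the first assertion.

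On $\Gamma*H$, impose the same rules on each left coset of $\Gamma$, and require $\alpha$ to appear in each left coset of $H$. If this SFT is nonempty, then $T$ does not accept.

Conversely, suppose that $\omega$ exists. Each element of $\Gamma*H$ is uniquely $v\gamma$, where $\gamma\in\Gamma$ and $v$ is trivial or has a normal form ending in $H\setminus\{1\}$. Give it the letter $\omega(\gamma)$. Every left coset of $\Gamma$ then carries a copy of $\omega$. Every left coset of $H$ contains such a $v$, and hence the letter $\alpha$. So the SFT is nonempty. ∎
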